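\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lb}{\overline{\mathcal{L}}}
\newcommand{\mb}{\overline{\mathcal{M}}}
\newcommand{\eb}{\overline{\mathcal{E}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hhat}{\widehat h^0}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\volhat}{\widehat{\mathrm{vol}}}
\newcommand{\dvol}{\mathrm{dvol}}

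\begin{document}
\title{Sharp Bounds of Linear Series on Algebraic Varieties, with an Application to Arithmetic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We determine the largest possible value of $h^0(mL)$ for a nef and big line bundle $L$ of given volume in characteristic zero, once $m$ exceeds an explicit polynomial in the dimension. No assumption is made on base points, singularities or the canonical class. For arbitrary line bundles over any field, we replace the error term in the effective Hilbert--Samuel inequality of Yuan--Zhang \cite{YZ} by one which is attained on projective space. This in turn improves their bounds on arithmetic varieties.

\subsection{Geometric case}

Varieties are geometrically integral of positive dimension, and tensor products of line bundles are written additively. For a line bundle $L$ on a projective variety $X$ of dimension $n$, the main theorem of \cite{YZ} states that
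\begin{equation}\label{yz}
h^0(L)\le \frac1{n!}\vol(L)+n\,\varepsilon(L),\qquad
\varepsilon(L)=\inf_B\,(\lambda_{L,B}+1)^{n-1}B^n .
\end{equation}
Here $B$ runs over the big and base-point-free line bundles on $X$, and $\lambda_{L,B}$ is the least $\lambda\ge0$ for which $\lambda B-L$ is pseudo-effective. Thus the error term depends on an auxiliary linear series. Our main result dispenses with it and gives the exact extremal function.

\begin{theorem}\label{main1}
Let $X$ be a projective variety of dimension $n$ over a field of characteristic zero, and let $L$ be a nef and big line bundle on $X$. For every integer $m\ge 10^5n^{14}$,
\begin{equation}\label{sharp}
h^0(mL)\le \binom{m+n-1}{n}L^n+\binom{m+n-1}{n-1}.
\end{equation}
If $X$ is normal, equality holds for such an $m$ if and only if $|L|$ is base-point-free and maps $X$ birationally onto a variety of minimal degree.
\end{theorem}

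A variety of minimal degree is a non-degenerate $Y\subset\PP^N$ with $\deg Y=\operatorname{codim}Y+1$. These exist in all dimensions and degrees, so \eqref{sharp} is attained for every value of $n$, $L^n$ and $m$.

Let us compare this with earlier work. For $m=1$, inequality \eqref{sharp} is the non-negativity of Fujita's $\Delta$-genus \cite{Fu}. For base-point-free $L$ it follows for all $m$ by cutting with hyperplanes, as in Chardin's bound for Hilbert functions \cite{Cha}. The terms of order $m^{n-1}$ express the non-negativity of the sectional genus. This was proved by H\"oring \cite{Ho}, whose classification we use.

Koll\'ar--Matsusaka \cite{KM}, for semi-ample $L$, and Luo \cite{Lu}, for nef and big $L$, bound $|h^0(mL)-m^nL^n/n!|$ by a polynomial in $m$ of degree at most $n-1$ depending on $L^n$ and $K_XL^{n-1}$. As recalled in \cite{YZ}, the upper bound was expected not to need $K_XL^{n-1}$, and \eqref{yz} confirms this for base-point-free $L$. Theorem \ref{main1} identifies the best polynomial for all nef and big $L$, with a threshold independent of both intersection numbers.

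We do not know whether \eqref{sharp} always holds for $2\le m<10^5n^{14}$, and we have not optimized the threshold.

The main step is the following estimate, which has nearly the second term of the Riemann--Roch formula when $K_XL^{n-1}\le0$.

\begin{theorem}\label{main2}
In the situation of Theorem \ref{main1}, assume that $X$ is smooth and $n\ge2$. For every integer $m\ge10^5n^{14}$,
$$
h^0(mL)<\frac{m^n}{n!}L^n+\frac{m^{n-1}}{(n-1)!}
\max\left\{0,\ \frac{L^n}{10n^3}-\frac{K_XL^{n-1}}2\right\}.
$$
\end{theorem}

In particular, there is no error term if $K_XL^{n-1}\ge L^n/(5n^3)$.

Now we return to arbitrary line bundles and arbitrary fields. For $B$ big and base-point-free, put $\mu=\max\{0,LB^{n-1}/B^n\}$, and define
$$
\delta(L,B):=\left(\binom{\mu+n}{n}-\frac{\mu^n}{n!}\right)B^n,
\qquad \delta(L):=\inf_B\delta(L,B).
$$

\begin{theorem}\label{main3}
Let $L$ be a line bundle on a projective variety $X$ of dimension $n$ over any field.
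\begin{itemize}
\item[(1)] If $L$ is nef and $B$ is big and base-point-free, then
$$h^0(L)\le \frac1{n!}(L+B)(L+2B)\cdots(L+nB).$$
\item[(2)] In general,
$$h^0(L)\le \frac1{n!}\vol(L)+\delta(L).$$
\item[(3)] If $X$ is normal and $K_X-L$ is pseudo-effective, then both right-hand sides may be divided by $2$.
\end{itemize}
\end{theorem}

Parts (1) and (2) are equalities for $L=\CO(m)$, $m\ge0$, and $B=\CO(1)$ on $\PP^n$. Part (3) is an equality for their pull-backs to a double cover with smooth branch divisor of large degree. It sharpens \cite[Theorem 1.2]{YZ}, and extends it from smooth varieties in characteristic zero to normal varieties in any characteristic.

We have $\mu\le\lambda_{L,B}$. The leading term of $\delta(L,B)$ is $\frac{n+1}{2(n-1)!}\mu^{n-1}B^n$, against $n\lambda_{L,B}^{n-1}B^n$ in \eqref{yz}. Remark \ref{constant} shows that the optimal coefficient of $\varepsilon(L)$ in \eqref{yz} is $1$ for $n\ne2$ and $3/2$ for $n=2$.

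\subsection{Arithmetic case}

Let $K$ be a number field. An \emph{arithmetic variety} over $O_K$ is a normal scheme $\CX$, flat and projective over $O_K$, with geometrically connected generic fiber. Let $n=\dim\CX\ge2$, and let $\lb$ be a line bundle on $\CX$ with a continuous, conjugation-invariant hermitian metric. Write
$$
\hhat(\lb)=\log\#\{s\in H^0(\CX,\CL):\|s\|_{\sup}\le1\},\qquad
\volhat(\lb)=\limsup_{m\to\infty}\frac{\hhat(m\lb)}{m^n/n!}.
$$
One calls $\lb$ \emph{effective} if $\hhat(\lb)>0$ and \emph{big} if $\volhat(\lb)>0$. Following \cite{YZ}, let $\dvol(\lb)$ be the supremum of $\CM_K^{n-1}$ over all birational morphisms $\pi:\CX'\to\CX$ of arithmetic varieties and all nef hermitian $\QQ$-line bundles $\mb$ on $\CX'$ with $\pi^*\lb-\mb$ effective.

\begin{theorem}\label{main4}
If $\lb$ is big, then
$$
\hhat(\lb)\le\left(\frac1{n!}+\frac{\delta(\CL_K)}{\dvol(\lb)}\right)\volhat(\lb)+r\log6,
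$$
where $r=[K:\QQ]\,h^0(\CL_K)$. If $K_{\CX_K}-\CL_K$ is pseudo-effective, the coefficient of $\volhat(\lb)$ may be divided by $2$.
\end{theorem}

Theorems 1.3 and 1.4 of \cite{YZ} have $(n-1)\varepsilon(\CL_K)$ in place of $\delta(\CL_K)$ and $\delta(\CL_K)/2$, and $4r\log(3r)$ in place of $r\log 6$. For $m\lb$, the remainder there and in Chen \cite[Theorem 1.1]{Ch2} has order $m^{n-1}\log m$, while ours is $O(m^{n-1})$. The new input is $\delta$. Both papers already bound the sum of the positive logarithmic minima without a logarithmic loss, and we pass from that sum to $\hhat$ by a theorem of Henk \cite{He}.

\subsection{Ideas of proofs}

Theorem \ref{main3} is proved by restricting to a member of $|B|$. The usual obstacle is that $L-B$ is not nef. However, substituting $L-B$ for $L$ in $(L+B)\cdots(L+nB)$ leaves every factor nef. A local analogue of this product, with a similar double induction, appears in the work of Huneke--Smirnov--Validashti on Lech's inequality; see \cite[Conjecture 2.4]{HSV}.

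For Theorem \ref{main2}, let $H$ be the moving part of $K_X+2n^2L$. The function $j\mapsto h^0(mL+jH)$ is convex. We bound it precisely at $j=1$ by a vanishing theorem, and roughly at a large negative $j$ by Theorem \ref{main3}. Interpolation gives the result when $K_XL^{n-1}/L^n$ is small compared with $m$. Otherwise we apply the estimate to a multiple of $m$ at which the canonical class causes a definite loss of sections. We carry this loss back to $m$ by an Okounkov body at a very general point. Differentiation at such a point is used in the spirit of Ein--K\"uchle--Lazarsfeld \cite{EKL}.

Theorem \ref{main2} implies \eqref{sharp} when the sectional genus is at least $L^n/(10n^3)$. We show that this holds whenever $K_X+(n-1)L$ is pseudo-effective. The remaining pairs are classified and can be treated directly.

\section{Geometric case}

We prove Theorem \ref{main3} in \S\ref{sec-free}, Theorem \ref{main2} in \S\ref{sec-two}, and Theorem \ref{main1} in \S\ref{sec-genus} and \S\ref{sec-proof}.

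\subsection{Bounds by a base-point-free line bundle}\label{sec-free}

\subsubsection*{Moving parts}

Let $X$ be normal and $h^0(L)>0$. On the normalized blow-up $\pi:X_1\to X$ of the base ideal of $L$, we have
$$\pi^*L=M+Z,\qquad h^0(M)=h^0(L),$$
with $M$ base-point-free and $Z$ effective. We call $M$ the \emph{moving part} of $L$, and usually omit $\pi^*$. In characteristic zero we replace $X_1$ by a resolution.

If $A$ is nef and $B$ is nef and big, the Khovanskii--Teissier inequalities \cite[\S1.6]{La} give
\begin{equation}\label{KT}
A^iB^{n-i}\le\left(\frac{AB^{n-1}}{B^n}\right)^iB^n,\qquad 0\le i\le n.
\end{equation}

\subsubsection*{Nef line bundles}

Denote $\Phi(L)=\frac1{n!}(L+B)\cdots(L+nB)$.

\begin{prop}\label{product}
Let $X$ be a normal integral projective scheme of dimension $n\ge1$ over a field $k$. Let $L$ be nef, and let $B$ be big and base-point-free. Then $h^0(L)\le\Phi(L)$. If moreover
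\begin{equation}\label{special}
LB^{n-1}\le (K_X+(n-1)B)B^{n-1},
\end{equation}
then $h^0(L)\le\frac12\Phi(L)$.
\end{prop}

\begin{proof}
Put $\gamma=1$ for the first assertion and $\gamma=1/2$ for the second. We use induction on $n$ and, for fixed $n$, on $h^0(L)$, allowing all the data to vary.

Let $n=1$. Replacing $k$ by $H^0(\CO_X)$ divides all terms by the same number, so assume $H^0(\CO_X)=k$. Then $h^0(L)\le\deg L+1\le\Phi(L)$. Under \eqref{special} we have $0\le\deg L\le\deg K_X$. Thus the genus is positive and $\deg B\ge2$. Clifford's theorem, valid over any field \cite[Theorem 1.6.13]{St}, gives $h^0(L)\le\frac12\deg L+1\le\frac12\Phi(L)$.

Let $n\ge2$. Since $\Phi(L)\ge0$, we may assume $h^0(L)>0$. Let $H$ be the generic member of $|B|$, a scheme over the function field of $|B|$. The universal divisor is a projective bundle over $X$, so $H$ is normal and integral, and $H\to X$ is flat and dominant. In particular, no nonzero element of $H^0(X,L)$ vanishes on $H$. Hence
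$$
h^0(L-B)<h^0(L)\le h^0(L-B)+h^0(L|_H).
$$
The non-regular locus of $X$ pulls back to codimension at least two in $H$. So $K_H=(K_X+B)|_H$, and \eqref{special} passes to $H$. By induction on $n$,
$$
h^0(L|_H)\le\frac{\gamma}{(n-1)!}\,B\prod_{j=1}^{n-1}(L+jB)
=\gamma\,\bigl(\Phi(L)-\Phi(L-B)\bigr).
$$

It remains to show $h^0(L-B)\le\gamma\,\Phi(L-B)$. The factors of
$$\Phi(L-B)=\frac1{n!}L(L+B)\cdots(L+(n-1)B)$$
are nef, so this is clear if $h^0(L-B)=0$. Otherwise let $M$ be the moving part of $L-B$. Condition \eqref{special} passes to $M$, because $MB^{n-1}\le LB^{n-1}$ and $K_{X_1}B^{n-1}=K_XB^{n-1}$. By induction, $h^0(L-B)=h^0(M)\le\gamma\,\Phi(M)$. For $1\le j\le n$, the nef line bundle $L+(j-1)B$ is the sum of the nef line bundle $M+jB$ and an effective divisor. Replacing one factor at a time gives $\Phi(M)\le\Phi(L-B)$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main3}}

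Part (1) follows by normalization. For (2), consider any decomposition $\pi^*L=M+Z$ on a normal birational model, with $M$ nef and $Z$ effective. By \eqref{KT}, $M^iB^{n-i}\le\mu^iB^n$. Use this for $i<n$ in the expansion of $\Phi(M)$, and take the infimum over $B$. We obtain
\begin{equation}\label{sub}
h^0(M)\le\gamma\left(\frac{M^n}{n!}+\delta(L)\right)
\end{equation}
with $\gamma=1$. If $X$ is normal and $K_X-L$ is pseudo-effective, then $M$ satisfies \eqref{special} for every $B$, and we may take $\gamma=1/2$. If $h^0(L)>0$, let $M$ be the moving part of the pull-back of $L$ to the normalization. Then $h^0(L)\le h^0(M)$ and $M^n\le\vol(L)$. This proves (2), and with Proposition \ref{product} it proves (3). \qed

\begin{remark}\label{constant}
Write $\binom{\mu+n}{n}=\prod_{j=1}^n(1+\mu/j)=\sum e_i\mu^i$. For $n\ge3$ and $i<n$, we have $e_i\le\binom{n-1}i$. This is immediate for $i\le1$ and for $(n,i)=(3,2)$, and otherwise follows from $e_i\le\binom ni/i!$. Thus $\delta(L)\le\varepsilon(L)$ for $n\ge3$. The same holds for $n=1$, and $\delta(L)\le\frac32\varepsilon(L)$ for $n=2$. The examples $\CO_{\PP^n}$ and $\CO_{\PP^2}(m)$, $m\to\infty$, show that no smaller coefficients work in \eqref{yz}.
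\end{remark}

\subsection{The two-term estimate}\label{sec-two}

By the Lefschetz principle, we may work over $\CC$ for the rest of this section. In \S\ref{sec-two} and \S\ref{sec-genus}, $X$ is smooth of dimension $n\ge2$, and $L$ is nef and big. Denote
$$
d=L^n,\quad \kappa=\frac{K_XL^{n-1}}d,\quad c=2n^2,\quad \theta=\kappa+c,\quad
\rho(m)=\frac{n!\,h^0(mL)}{d\,m^n}.
$$
These do not change when $X$ is replaced by a higher smooth model.

\subsubsection*{Adjoint bundles}

By Kawamata--Viehweg vanishing, the polynomial $p(t)=\chi(K_X+tL)$ equals $h^0(K_X+tL)$ for integers $t\ge1$. By Riemann--Roch,
$$
q(t):=\frac{n!}d\,p(t)=t^n+\frac{n\kappa}2t^{n-1}+\cdots.
$$
One of $p(1),\dots,p(n+1)$ is nonzero, so $\kappa\ge-(n+1)$. Consequently
\begin{equation}\label{theta}
\theta\ge n^2,\qquad |\kappa|\le\theta,\qquad c\le2\theta.
\end{equation}

We need three known results.
\begin{itemize}
\item[(a)] The union $\mathrm{Null}(L)$ of the positive-dimensional subvarieties $V$ with $L^{\dim V}V=0$ is a proper closed subset, and each of its components has $L$-degree zero \cite[Lemma 10.3.6]{La}.
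\item[(b)] For an integer $t>\binom{n+1}2$, the system $|K_X+tL|$ has no base point outside $\mathrm{Null}(L)$. This is Koll\'ar's form \cite[Theorem 5.8]{Ko} of the theorem of Angehrn--Siu.
\item[(c)] For $s\ge0$, the system $|K_X+n(n+s)L|$ generates $s$-jets at a general point. The system $|K_X+2n^2L|$ defines a birational map \cite[Corollaries 2 and 3]{EKL}.
\end{itemize}
By (a) and (b), every fixed divisor of $|K_X+cL|$ has $L$-degree zero. By (c), its moving part is big. After passing to a higher model, we may therefore assume in this subsection that
$$
K_X+cL=H+Z,\qquad HL^{n-1}=\theta d,
$$
with $H$ big and base-point-free and $Z$ effective.

\begin{lemma}\label{rough}
If $D$ is a line bundle with $DL^{n-1}\le sd$ and $s\ge0$, then
$$n!\,h^0(D)\le d\,(s+n\theta)^n.$$
\end{lemma}

\begin{proof}
Assume $h^0(D)>0$, and let $M$ be the moving part of $D$. Proposition \ref{product} gives $n!\,h^0(D)\le(M+nH)^n$. Since $(M+nH)L^{n-1}\le(s+n\theta)d$, we conclude by \eqref{KT}.
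\end{proof}

Put $\eta_0=(2n)^{-8}$.

\begin{lemma}\label{precise}
If $m$ is a positive integer with $\eta:=\theta/m\le\eta_0$, then
$$
\frac{q(m+c)}{m^n}\le1+n\eta-\frac{n\kappa}{2m}+19n^6\eta^2.
$$
\end{lemma}

\begin{proof}
Put $T=2n\theta\ge4n^2$. There is a polynomial $f$ of degree at most $n$ with
$$
q(t)=(t+T)^nf\Bigl(\frac T{t+T}\Bigr),\qquad f(0)=1,\qquad Tf'(0)=n\Bigl(\frac\kappa2-T\Bigr).
$$
Lemma \ref{rough} with $s=t+\theta$ gives $0\le q(t)\le(t+T)^n$ for integers $t\ge1$. So $|f|\le1$ at the points $T/(t+T)$, and every point of $[0,1]$ is within $1/T$ of one of them. For the supremum norm on $[0,1]$, Markov's inequality reads $\|f'\|\le2n^2\|f\|$. Hence $\|f\|\le1+2n^2\|f\|/T$, and $\|f\|\le2$. Applying Markov's inequality twice gives $\|f''\|\le8n^4$.

Let $y=m+c+T$. By \eqref{theta}, both $c+T$ and $T-\kappa/2$ lie in $[0,3n\theta]$. Taylor's formula gives
$$
f\Bigl(\frac Ty\Bigr)\le1-\frac{n(T-\kappa/2)}y+16n^6\eta^2
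\le1-\frac{n(T-\kappa/2)}m+9n^3\eta^2+16n^6\eta^2.
$$
Since $(y/m)^n\le\exp(n(c+T)/m)$ and $c+\kappa/2=\theta-\kappa/2$, we get
$$
\frac{q(m+c)}{m^n}\le e^z,\qquad z=n\eta-\frac{n\kappa}{2m}+18n^6\eta^2.
$$
Here $0\le z\le2n\eta\le1$, so $e^z\le1+z+z^2\le1+z+n^6\eta^2$.
\end{proof}

\subsubsection*{Interpolation}

\begin{prop}\label{twoterm}
If $m$ is a positive integer with $\eta=\theta/m\le\eta_0$, then
$$
\rho(m)\le1-\frac{n\kappa}{2m}+3n^2\eta^{3/2}.
$$
\end{prop}

\begin{proof}
Two general members of $|H|$ have no common component. For any line bundle $D$ they give an exact sequence
$$
0\longrightarrow H^0(D-H)\longrightarrow H^0(D)^{\oplus2}\longrightarrow H^0(D+H).
$$
Therefore $u(j)=n!\,h^0(mL+jH)/(dm^n)$ is a convex function on $\ZZ$.

As $Z$ is effective, $u(1)\le q(m+c)/m^n$, which is bounded in Lemma \ref{precise}. Let $J=\lfloor\eta^{-1/2}\rfloor$, so that $n\le J\le1/\eta$. Lemma \ref{rough} with $s=m-J\theta$ gives
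$$
u(-J)\le\bigl(1-(J-n)\eta\bigr)^n\le1-nJ\eta+n^2\eta+\tfrac12n^2J^2\eta^2.
$$
Insert both bounds in $\rho(m)=u(0)\le(Ju(1)+u(-J))/(J+1)$. The terms $\pm nJ\eta$ cancel. Using $\kappa/m\le\eta$, we are left with
$$
\rho(m)\le1-\frac{n\kappa}{2m}+\frac{(n^2+n/2)\eta}{J+1}+\tfrac12n^2J\eta^2+19n^6\eta^2.
$$
The last three terms are at most $\frac54$, $\frac12$ and $\frac{19}{16}$ times $n^2\eta^{3/2}$, respectively.
\end{proof}

\subsubsection*{Passing to multiples}

The next lemma does not involve the canonical class.

\begin{lemma}\label{multiple}
For all integers $m\ge n^3$ and $\ell\ge1$, we have $\rho(\ell m)\ge\rho(m)-2n^3/m$.
\end{lemma}

\begin{proof}
Choose a nonempty open set with \'etale coordinates and a trivialization of $L$, and a very general point $x$ in it. Order $\NN^n$ by total degree and then lexicographically. For a nonzero section $s$, let $\nu(s)$ be the least $a$ with $\partial^as(x)\ne0$. Then $\nu$ is additive on products, and $S_m=\nu(H^0(mL)\setminus\{0\})$ has $h^0(mL)$ elements.

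We claim that $S_m$ is stable under decreasing a positive coordinate. Let $\mathbf s$ be the vector of functions formed by a basis of $H^0(mL)$. Then $a\notin S_m$ if and only if $\partial^a\mathbf s(x)$ lies in the span of the $\partial^b\mathbf s(x)$ with $b<a$. Since $x$ is very general, this holds if and only if $\partial^a\mathbf s$ is a $\CC(X)$-linear combination of these $\partial^b\mathbf s$. Differentiating the relation shows that the complement of $S_m$ is stable under increasing a coordinate. This proves the claim.

Let $\Delta$ be the closed convex hull of $\bigcup_m\frac1mS_m$. It is bounded, because members of $|mL|$ have multiplicity $O(m)$ at $x$. For all large integers $b$, the bundle $bL-K_X$ has a section not vanishing at $x$. By (c), $S_{n(n+s)+b}$ then contains every vector of total degree at most $s$. So the pairs $(a,m)$ with $a\in S_m$ generate the group $\ZZ^{n+1}$, and \cite[Proposition 2.1]{LM} gives
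$$\vol(\Delta)=\lim_{m\to\infty}\frac{\#S_m}{m^n}=\frac d{n!}.$$
Letting $s\to\infty$, we also see that $\Delta$ contains $1/n$ times the standard simplex. Hence $[0,1]^n\subset n^2\Delta$.

Let $S'_m\subset S_m$ consist of the vectors having a zero coordinate. The cubes $a+[0,1)^n$ for $a\in S'_m$, together with $(1,\dots,1)+m\Delta$, are pairwise disjoint subsets of $(m+n^2)\Delta$. Thus, for $m\ge n^3$,
$$
\#S'_m\le\bigl((m+n^2)^n-m^n\bigr)\frac d{n!}\le\frac{2n^3}m\cdot\frac{dm^n}{n!}.
$$
For $a\in S_m\setminus S'_m$ we have $\ell a\in S_{\ell m}$. By the claim, $S_{\ell m}$ contains the box $\ell a-\{0,\dots,\ell-1\}^n$. These boxes are disjoint, so $\#S_{\ell m}\ge\ell^n(\#S_m-\#S'_m)$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main2}}

For $m\ge10^5n^{14}$, we have to show
$$
\rho(m)<1+\frac nm\max\Bigl\{0,\frac1{10n^3}-\frac\kappa2\Bigr\}.
$$
Suppose $\kappa\le c$. Then $\theta/m\le4n^2/m\le\eta_0$, and
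$$3n^2(\theta/m)^{3/2}\le24n^5m^{-3/2}<\frac1{10n^2m}.$$
So Proposition \ref{twoterm} gives the result.

Suppose $\kappa>c$, so that $\kappa>\theta/2$. For any positive integer $m'$ with $\eta=\theta/m'\le\eta_0$, Proposition \ref{twoterm} gives
$$
\rho(m')\le1-\frac{n\eta}4+3n^2\eta^{3/2}\le1-\frac{n\eta}8.
$$
If $\theta/m\le\eta_0$, take $m'=m$ to get $\rho(m)<1$. Otherwise take $m'=\ell m$ with $\ell=\lceil\theta/(m\eta_0)\rceil$. Then $\eta_0/2<\eta\le\eta_0$, and Lemma \ref{multiple} yields
$$
\rho(m)<1-\frac{n\eta_0}{16}+\frac{2n^3}m\le1,
$$
since $m\ge2^{13}n^{10}$. \qed

\subsection{Degree and sectional genus}\label{sec-genus}

The \emph{sectional genus} $g$ of $(X,L)$ is defined by $2g-2=(K_X+(n-1)L)L^{n-1}$.

\begin{prop}\label{genus}
If $K_X+(n-1)L$ is pseudo-effective, then $d\le10n^3g$.
\end{prop}

Bounds of this type for curves on surfaces go back to Hartshorne \cite{Ha}. We need the following classical variant.

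\begin{lemma}\label{surface}
Let $M$ be a big and base-point-free line bundle on a smooth projective surface $S$. If $h^0(M)>\frac34M^2+4$, then a general point of $S$ lies on a curve of $M$-degree one.
\end{lemma}

\begin{proof}
We may contract all $(-1)$-curves of $M$-degree zero. A general $C\in|M|$ is smooth and irreducible, and $h^0(M|_C)>\frac34M^2+3$. By Clifford's theorem $M|_C$ is non-special. Hence $g(C)<\frac14M^2-2$, that is, $K_SM<-\frac12M^2-6$. So $S$ is birationally ruled, $K_S^2\le9$, and $(K_S+M)^2<0$. In particular $S\not\cong\PP^2$, and $K_S+M$ is not nef. By the cone theorem, $K_S+M$ is negative on a $(-1)$-curve or on a fiber $F$ of a ruling. The first case is excluded, and in the second $MF=1$.
\end{proof}

We prove Proposition \ref{genus} by contradiction, so assume $d>10n^3g$. Note that $g\ge1$, whence $d>10(n+2)$. The hypotheses are preserved on higher smooth models.

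\subsubsection*{An adjoint series of small degree}

For $1\le t\le n-2$ we have $(K_X+tL)L^{n-1}\le2g-2-d<0$, so $p(t)=0$. Comparing the two leading coefficients, we find
$$
p(t)=d\binom tn+(g-1)\binom{t-1}{n-1}+a\binom{t-1}{n-2},\qquad a=p(n-1)\ge0.
$$
Thus $N:=h^0(K_X+nL)\ge d$. Passing to a higher model, let $M$ be the moving part of $K_X+nL$, let $\phi:X\to Y\subset\PP^{N-1}$ be the associated surjection, and put $w=\dim Y\ge1$. We have $ML^{n-1}\le d+2g\le\frac65d$. General fibers of $\phi$ have positive $L$-degree by (a), so \eqref{KT} gives
$$
\deg Y\le M^wL^{n-w}\le(1+2g/d)^nd\le\tfrac65d.
$$

We claim that a general $y\in Y$ lies on a $(w-1)$-dimensional subvariety of $Y$ contained in the embedded tangent space at $y$. For $w=1$, take $y$ itself. For $w\ge2$, a general surface section of $Y$ carries $N-w+2$ independent linear forms, and
$$
N-w+2\ge d-n+2>\tfrac9{10}d+4\ge\tfrac34\deg Y+4.
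$$
By Lemma \ref{surface} on a resolution, this surface is covered by lines. Hence, in the $\PP^{w-1}$ of tangent directions at $y$, the directions of the lines contained in $Y$ form a closed set meeting a general line. This set has dimension at least $w-2$, which proves the claim.

Since $\phi$ is generically smooth, a general point of $X$ therefore lies on a prime divisor whose image is contained in a $\PP^w$. Vanishing on such a divisor imposes at most $n+1$ conditions on $H^0(M)$.

\subsubsection*{A fibration}

Let $r=\lfloor(d-1)/(n+1)\rfloor$. Choosing very general points successively, we obtain $r$ distinct divisors as above. Some member of $|M|$ contains them all. So one of them, say $G$, satisfies
$$
1\le e:=GL^{n-1}\le\frac{6d}{5r}\le\frac65(n+1)\frac d{d-n-1}\le2n.
$$
The Hilbert scheme of $X$ has only countably many isolated points, and $G$ passes through a very general point. Thus $G$ is algebraically equivalent to the members of a family of distinct prime divisors parametrized by a curve. The Hodge index theorem gives $G^2L^{n-2}\le e^2/d<1$. If two members passed through a general point, their intersection would have positive $L$-degree by (a), giving $G^2L^{n-2}\ge1$. So exactly one member passes through a general point. After replacing $X$ by a higher model, we have a fibration of $X$ over a smooth projective curve. Its general fiber, again denoted by $G$, is smooth and connected, and $GL^{n-1}=e$.

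\subsubsection*{Extension from the fibers}

Siu's inequality \cite[Theorem 2.2.15]{La} says that a difference $A-A'$ of nef classes is big if $A^n>nA^{n-1}A'$. Since $2gn\,e(e+1)\le10n^3g<d$, there is an effective $\QQ$-divisor
$$
D\equiv\frac1{e+1}L-2gG.
$$
Take general fibers $G_1,\dots,G_{2g}$. The multiplier ideal $\CJ(D)$ restricts to $\CJ(D|_{G_i})$ on each of them \cite[Theorem 9.5.35]{La}. For an integer $t\ge1$, the class $tL-\sum G_i-D\equiv(t-\frac1{e+1})L$ is nef and big. By Nadel vanishing \cite[Theorem 9.4.8]{La}, the map
$$
H^0\bigl((K_X+tL)\otimes\CJ(D)\bigr)\longrightarrow
\bigoplus_{i=1}^{2g}H^0\bigl(G_i,(K_{G_i}+tL)\otimes\CJ(D|_{G_i})\bigr)
$$
is surjective. By Nadel vanishing on the fibers, each summand has dimension
$$p_G(t):=\chi\bigl(G,(K_G+tL)\otimes\CJ(D|_G)\bigr).$$
Suppose $p_G(t)\ne0$ for some $1\le t\le n-1$. Then a nonzero section of $K_X+tL$ vanishes on $2g-1$ fibers, which contradicts $(K_X+tL)L^{n-1}\le2g-2$. Therefore
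$$p_G(t)=e\binom{t-1}{n-1}.$$

Outside codimension two, $\CJ(D|_G)=\CO_G(-\lfloor D|_G\rfloor)$. The non-negative integer $\lfloor D|_G\rfloor L^{n-2}$ is at most $e/(e+1)$, so it is zero. Comparing the coefficient of $t^{n-2}$ with Riemann--Roch now gives $K_GL^{n-2}=-ne$. Hence
$$
(K_X+(n-1)L)\,G\,L^{n-2}=-e<0.
$$
As $G$ and $L$ are nef, this contradicts the pseudo-effectivity of $K_X+(n-1)L$. Proposition \ref{genus} is proved. \qed

\subsection{Proof of the main theorem}\label{sec-proof}

Write $P(m)$ for the right-hand side of \eqref{sharp}. A variety of minimal degree $d$ is normal and has $h^0(\CO(m))=P(m)$, so the stated condition for equality is sufficient. Passing to a resolution does not decrease $h^0(mL)$. For normal $X$ it changes neither $h^0(mL)$ nor that condition. So assume that $X$ is smooth. The case of curves is clear, so let $n\ge2$.

Suppose that $K_X+(n-1)L$ is pseudo-effective. By Proposition \ref{genus},
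$$
\frac d{10n^3}-\frac{K_XL^{n-1}}2\le g-\frac{K_XL^{n-1}}2=\frac{(n-1)d}2+1.
$$
Theorem \ref{main2} then gives
$$
h^0(mL)<\frac{dm^n}{n!}+\left(\frac{(n-1)d}2+1\right)\frac{m^{n-1}}{(n-1)!}.
$$
These are the two leading terms of $P$, and all coefficients of $P$ are non-negative. Hence $h^0(mL)<P(m)$.

Suppose that $K_X+(n-1)L$ is not pseudo-effective. We use H\"oring's theorem \cite[Proposition 1.3]{Ho}, in the form given in \cite[Theorem 5.1(3) and Proposition 3.5]{An}. It provides a normal pair $(X',L')$ such that $L$ and $L'$ agree on a common birational model, and one of the following holds:
\begin{itemize}
\item $X'$ is $\PP^n$, a quadric or a generalized cone over the Veronese surface, and $L'=\CO(1)$;
\item $X'$ is a $\PP^{n-1}$-bundle over a smooth curve $C$, and $L'$ is $\CO(1)$ on the fibers.
\end{itemize}
In the first case $X'$ has minimal degree, and we are done. In the second, $(X',L')=(\PP(E),\CO(1))$ for a nef vector bundle $E$ of rank $n$ and degree $d$. The bundle $F=\mathrm{Sym}^mE$ is nef, and
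$$
h^0(mL)=h^0(F),\qquad \deg F=d\binom{m+n-1}n,\qquad \operatorname{rank}F=\binom{m+n-1}{n-1}.
$$
We may assume that the subsheaf $F'\subset F$ generated by the global sections has rank $r'>0$. Since $F$ is nef, $0\le\deg F'\le\deg F$. General sections give a subbundle $\CO_C^{r'-1}\subset F'$ with quotient $\det F'$. Thus
$$
h^0(F)\le r'-1+h^0(\det F')\le r'+\deg F'\le P(m).
$$
Equality forces $h^0(\det F')=\deg F'+1>1$, and so $C=\PP^1$. Then $E$ is a sum of line bundles of non-negative degree, and $|L'|$ defines a birational morphism onto a rational normal scroll. This completes the proof of Theorem \ref{main1}. \qed

\section{Arithmetic case}

We deduce Theorem \ref{main4} from \eqref{sub} by integrating over the filtration by successive minima. This is Chen's method \cite{Ch2}.

\subsection{Preliminary results}

Write $\lb(-t)=(\CL,e^t\|\cdot\|)$, and let $r(t)$ be the rank of the group generated by the sections $s\in H^0(\CX,\CL)$ with $\|s\|_{\sup}<e^{-t}$.

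\subsubsection*{Lattice points}

Let $\lambda_1,\dots,\lambda_r$ be the successive minima of a normed lattice of rank $r$. By Henk's theorem \cite{He}, the unit ball contains at most $2^r\prod_i\lfloor2/\lambda_i+1\rfloor$ lattice points. Since $\lfloor2/\lambda+1\rfloor\le3\max\{1,1/\lambda\}$, for $H^0(\CX,\CL)$ this gives
\begin{equation}\label{henk}
\hhat(\lb)\le\sum_{i=1}^r\max\{0,-\log\lambda_i\}+r\log6
=\int_0^\infty r(t)\,dt+r\log6.
\end{equation}

\subsubsection*{The volume function}

Assume that $\lb$ is big, so that $\dvol(\lb)>0$. Put $v(t)=\volhat(\lb(-t))$ and $\tau=\sup\{t:v(t)>0\}$. We use the following results.
\begin{itemize}
\item[(1)] Wherever $v(t)>0$, the function $v$ is differentiable, and
$$v'(t)=-n[K:\QQ]\,\dvol(\lb(-t)).$$
This is Chen's differentiability theorem \cite{Ch1}; see \cite[Lemma 3.3]{YZ}.
\item[(2)] The function $v^{1/n}$ is concave on $(-\infty,\tau)$, by Yuan's log-concavity theorem \cite{Yu}.
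\item[(3)] If $r(t)>0$, there is a decomposition $\pi^*\lb(-t)=\mb_t+\eb_t$ on a normal birational model, with $\mb_t$ nef and $\eb_t$ effective. Multiplication by a nonzero section of $\eb_t$ maps $H^0(\CM_t)$ onto a group containing all sections of $\lb(-t)$ of norm less than one \cite[Theorem 3.5]{YZ}.
\end{itemize}

\subsection{Proof of Theorem \ref{main4}}

By (1) and (2), the positive function $v^{1/n}$ on $[0,\tau)$ lies below its tangent line at $0$. Therefore
$$
\tau\le\frac{v(0)}{[K:\QQ]\,\dvol(\lb)}.
$$
If $t>0$ and $r(t)>0$, then $a\lb(-t)+b\lb$ is big for all positive integers $a,b$, so $t\le\tau$. Thus the integral in \eqref{henk} is over $[0,\tau]$.

Let $\gamma=1/2$ if $K_{\CX_K}-\CL_K$ is pseudo-effective, and $\gamma=1$ otherwise. Take $0\le t<\tau$. If $r(t)>0$, then $\CM_{t,K}^{n-1}\le\dvol(\lb(-t))$ by definition. Applying \eqref{sub} on the generic fiber, of dimension $n-1$, we get
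$$
r(t)\le[K:\QQ]\,h^0(\CM_{t,K})
\le\gamma\left(-\frac{v'(t)}{n!}+[K:\QQ]\,\delta(\CL_K)\right).
$$
The resulting bound for $r(t)$ also holds when $r(t)=0$. Integration gives
$$
\int_0^\infty r(t)\,dt\le\gamma\left(\frac{v(0)}{n!}+[K:\QQ]\,\delta(\CL_K)\,\tau\right)
\le\gamma\left(\frac1{n!}+\frac{\delta(\CL_K)}{\dvol(\lb)}\right)\volhat(\lb).
$$
The theorem now follows from \eqref{henk}. \qed

\begin{thebibliography}{HSV}

\bibitem[An]{An} M. Andreatta, \emph{Minimal model program with scaling and adjunction theory}, Internat. J. Math. 24 (2013); arXiv:1107.4878.

\bibitem[Cha]{Cha} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989).

\bibitem[Ch1]{Ch1} H. Chen, \emph{Differentiability of the arithmetic volume function}, J. London Math. Soc. 84 (2011).

\bibitem[Ch2]{Ch2} H. Chen, \emph{Majorations explicites des fonctions de Hilbert--Samuel g\'eom\'etrique et arithm\'etique}, Math. Z. 279 (2015); arXiv:1401.7632.

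\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[Fu]{Fu} T. Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. 115 (1989).

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969).

\bibitem[He]{He} M. Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002).

\bibitem[Ho]{Ho} A. H\"oring, \emph{The sectional genus of quasi-polarised varieties}, Arch. Math. 95 (2010).

\bibitem[HSV]{HSV} C. Huneke, I. Smirnov, J. Validashti, \emph{A generalization of an inequality of Lech relating multiplicity and colength}, Comm. Algebra 47 (2019); arXiv:1711.06951.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1 (1997).

\bibitem[KM]{KM} J. Koll\'ar, T. Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. 105 (1983).

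\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LM]{LM} R. Lazarsfeld, M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[Lu]{Lu} T. Luo, \emph{Riemann--Roch type inequalities for nef and big divisors}, Amer. J. Math. 111 (1989).

\bibitem[St]{St} H. Stichtenoth, \emph{Algebraic function fields and codes}, second edition, Springer, 2009.

\bibitem[Yu]{Yu} X. Yuan, \emph{On volumes of arithmetic line bundles}, Compositio Math. 145 (2009).

\bibitem[YZ]{YZ} X. Yuan, T. Zhang, \emph{Effective bounds of linear series on algebraic varieties and arithmetic varieties}, J. Reine Angew. Math. 736 (2018). Numbering as in arXiv:1401.5772.

\end{thebibliography}

\end{document}
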